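\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathfrak C}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The optimal upper bound for general $L$-functions at the edge of the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How large can $L(1)$ be if we know only that $L(s)$ has an Euler product and a functional equation? For a non-principal Dirichlet character modulo $q$, the classical estimate is $L(1,\chi)\ll\log q$. More generally, an $L$-function of degree $d$ and conductor $\CC$ which satisfies the Ramanujan conjecture is $\ll(\log\CC)^d$ at $s=1$.

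Without the Ramanujan conjecture the problem is much harder. Bounds of the shape $\CC^\epsilon$ were obtained under various hypotheses by Iwaniec \cite{I}, Molteni \cite{Mol} and Brumley \cite{Br}. Li \cite[Theorem 2]{Li} then proved, with no assumption on the size of the coefficients, that
\begin{equation}\label{eq:Li}
L(1)\ll\exp\left(Cd\,\frac{\log\CC}{\log\log\CC}\right)
\end{equation}
for an unspecified absolute constant $C$. To our knowledge this is still the best bound in that generality.

We show that under the same hypotheses
\begin{equation}\label{eq:new}
|L(1)|\le\exp\left(\Big(\frac{\log2}{2}+o(1)\Big)\frac{\log\CC}{\log\log\CC}\right),
\end{equation}
and that $\frac12\log2$ is the smallest constant for which this holds in all degrees.

\subsection{Optimality}
One might have hoped to replace \eqref{eq:Li} by a power of $\log\CC$, or at least by $\exp(o(\log\CC/\log\log\CC))$. Both statements are false. In every degree $d\ge6$ we construct entire Euler products with an exact functional equation for which
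\[
L(1)\ge\exp\left(\Big(\frac14-o(1)\Big)\frac{\log\CC}{\log\log\CC}\right).
\]
As $d$ grows, the constant $\frac14$ can be raised arbitrarily close to $\frac12\log2$. A bound towards Ramanujan, of the strength known for $GL(d)$, changes the constant but not the order of magnitude. These examples satisfy all the hypotheses of \cite{Li}; we do not expect them to be automorphic.

\subsection{Automorphic $L$-functions}
The bound \eqref{eq:new} applies to Rankin--Selberg $L$-functions (Corollary \ref{cor:RS}). For a cuspidal representation $\pi$ of $GL(d)$, Li \cite[Theorem 3]{Li} proved the stronger estimate $L(1,\pi)\ll\exp(C\sqrt{\log\CC})$. Theorem \ref{thm:aut} improves this to $\exp(C\sqrt{\log\CC/\log\log\CC})$.

\subsection{Overview of paper}
The precise statements are in \S\ref{sec:defs}. We prove the upper bound in \S\ref{sec:upper} and treat automorphic $L$-functions in \S\ref{sec:aut}. The examples are constructed in \S\ref{sec:lower}, which is independent of \S\S\ref{sec:upper}--\ref{sec:aut}. In \S\ref{sec:remarks} we say what remains open.

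\subsection{Formal definitions}\label{sec:defs}
Write $s=\sigma+it$. Following \cite[\S1.5]{Li}, we call $L(s)$ an \emph{$L$-function of degree $d$} if it has the following properties.

\begin{itemize}
\item \textbf{Euler product.} For $\sigma>1$,
\[
L(s)=\prod_p\prod_{j=1}^d\Big(1-\frac{\alpha_j(p)}{p^s}\Big)^{-1}=\sum_{n\ge1}\frac{a_n}{n^s},
\]
with both expressions absolutely convergent. In particular $|\alpha_j(p)|\le p$.
\item \textbf{Continuation.} $L(s)$ is entire apart from a pole of order $m\ge0$ at $s=1$.
\item \textbf{Growth.} In some strip $-\delta<\sigma<1+\delta$ we have $L(s)\ll\exp\exp(\epsilon|t|)$ as $|t|\to\infty$, for every $\epsilon>0$.
\item \textbf{Functional equation.} There are a function $L^*$ with the three properties above, and numbers $Q>0$, $\omega$ and $\beta_j$ with $|\omega|=1$ and $\Re\beta_j>-1/2$, such that
\[
Q^{\frac{1-s}2}\prod_{j=1}^d\Gamma\Big(\frac{1-s}2+\beta_j\Big)L(1-s)
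=\omega\,Q^{\frac s2}\prod_{j=1}^d\Gamma\Big(\frac s2+\bar\beta_j\Big)L^*(s).
\]
\end{itemize}

The conductor is $\CC=(1+Q)\prod_j(3+|\beta_j|)$. The function $L^*$ is again an $L$-function, of the same degree and conductor. Comparing poles at $s=0$ in the functional equation shows that $m\le d$. By the Phragm\'en--Lindel\"of principle, $L$ has polynomial growth in vertical strips. We write $-L'/L(s)=\sum\Lambda_L(n)n^{-s}$, so that $\Lambda_L(p^k)=\log p\sum_j\alpha_j(p)^k$, and put
\[
\LL=\log\CC,\qquad\ell=\log(3+\LL/d).
\]
Since $\LL\ge d\log3$, we have $\ell>1$ and $d\ell^2\ll de^\ell\ll\LL$.

\begin{theorem}\label{thm:main}
Let $0<\theta\le1$, and let $L$ be an $L$-function with $|\alpha_j(p)|\le p^\theta$ for all $j$ and $p$. Then for $1\le\sigma\le3$,
\[
\log\big|(\sigma-1)^mL(\sigma)\big|\le\frac{\theta\log2}{2}\,\frac{\LL}{\ell}+O\Big(\frac{\LL}{\ell^2}\Big),
\]
where the value at $\sigma=1$ is taken as a limit. The implied constant depends only on $\theta$.
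\end{theorem}

The choice $\theta=1$ is always allowed. For fixed $d$ it gives \eqref{eq:new}. Since $\log\LL\le d\ell$, it also contains \eqref{eq:Li} uniformly in $d$.

\begin{theorem}\label{thm:sharp}
Let $d\ge6$, $\frac2{d-1}<\theta\le1$ and $\epsilon>0$. For every sufficiently large $Q$ there is an entire $L$-function of degree $d$, with real coefficients, $L^*=L$, $\omega=1$, all $\beta_j=\frac12$ and all $|\alpha_j(p)|\le p^\theta$, such that
\[
L(1)\ge\exp\left((c-\epsilon)\frac{\log\CC}{\log\log\CC}\right),\qquad c=\frac\theta4.
\]
When $\theta=1$, the same holds with $c=\frac12\log2-C_0\frac{\log d}{d}$, where $C_0$ is an absolute constant.
\end{theorem}

\begin{corollary}\label{cor:kappa}
Let $\kappa_d$ be the infimum of those $c$ for which $L(1)\ll\exp(c\log\CC/\log\log\CC)$ for all entire $L$-functions of degree $d$. Then $\kappa_d\le\frac12\log2$ for every $d$, and $\kappa_d\ge\frac14$ for $d\ge6$. Moreover
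\[
\lim_{d\to\infty}\kappa_d=\frac{\log2}2.
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:upper}

We first bound $-\Re L'/L$ from above on $\sigma>1$, and then average this bound against a non-negative kernel.

\subsection{A bound for $L'/L$}
The Hadamard product gives a bound with main term $\LL/2$. Convexity gives $\LL/4$, by a variant of the Jensen-type lemmas of Heath-Brown \cite[\S3]{HB} and Ford \cite{Fo}.

\begin{lemma}\label{lem:logder}
Let $0<\eta\le2$ and $M\ge0$. Suppose that
\[
\log|L^*(1+\eta+it)|\le M+cd\log(3+|t|)\qquad\text{for all real }t.
\]
Then for $1<\sigma\le3$,
\[
-\Re\frac{L'}L(s)\le\frac{1+2\eta}4\LL+\frac M2+\Re\frac m{s-1}+O_c\Big(d\log\frac{3+|t|}\eta\Big).
\]
\end{lemma}

\begin{proof}
Put $F(s)=L(s)\big(\frac{s-1}{s+10}\big)^m$. Fix $s$, let $A=\sigma+\eta$, and consider
\[
H(w)=e^{dw^2}\,\frac{\overline{F(s-\bar w)}}{F(s+w)}\qquad(0\le\Re w\le A).
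\]
This function is holomorphic and bounded, because $F$ grows polynomially and $1/F$ is bounded to the right of the line $\Re s=\sigma$. Also $|H(iv)|=e^{-dv^2}$ for real $v$. The three lines theorem therefore gives
\[
\log|H(u)|\le\frac uA\sup_v\log|H(A+iv)|\qquad(0\le u\le A).
\]
Both sides vanish at $u=0$, and comparing derivatives there we get
\begin{equation}\label{eq:three}
-\Re\frac{F'}F(s)\le\frac1{2A}\sup_v\left(\log\left|\frac{F(-\eta+i(t+v))}{F(\sigma+A+i(t+v))}\right|+d(A^2-v^2)\right).
\end{equation}

Since $\sigma+A\ge2+\eta$ and $|\alpha_j(p)|\le p$, the denominator has modulus at least $(12\zeta(1+\eta))^{-d}$. For the numerator we use Stirling's formula in the form
\[
\frac{\Gamma(w)}{\Gamma(w-\frac12-\eta)}\ll(1+|w|)^{\frac12+\eta}\Big(1+\frac1{|w|}\Big)\qquad(\Re w>0).
\]
For real $u$ we take $w=(1+\eta+iu)/2+\beta_j$, which has $\Re w>\eta/2$. The functional equation then shows that
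\[
\log|F(-\eta+iu)|\le\log|L(-\eta+iu)|\le\Big(\frac12+\eta\Big)\LL+M+O_c\Big(d\log\frac{3+|u|}\eta\Big).
\]
Insert these bounds in \eqref{eq:three}. We have $1<A\le5$, and the term $-dv^2$ absorbs the growth in $v$. Finally $-\Re L'/L\le-\Re F'/F+\Re\frac m{s-1}$.
\end{proof}

Taking $\eta=2$ and $M=d\log\zeta(2)$, we see that every $L$-function satisfies
\begin{equation}\label{eq:crude}
-\Re\frac{L'}L(s)\le\Re\frac m{s-1}+O\big(\LL+d\log(3+|t|)\big)\qquad(1<\sigma\le3).
\end{equation}

\subsection{A bound for $\log L(s)$}
The kernel below is obtained by integrating the difference between the Poisson kernel and its extremal bandlimited minorant; see \cite{CCM,CM}. The same extremal problem produces the constant $\frac12\log2$ in the bound of Chandee and Soundararajan \cite{CS} for $\zeta(\frac12+it)$ on the Riemann hypothesis.

\begin{lemma}\label{lem:kernel}
For $Y\ge1$ there is an even integrable function $K\ge0$ with $K(t)\ll t^{-2}$ whose transform $k(u)=\int K(t)e^{-itu}\,dt$ satisfies $k(0)=2\log2/Y$, $k(u)=1/u$ for $u\ge Y$, and
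\[
0\le\frac1u-k(u)\le\frac{2(Y-u)}{uY}\qquad(0<u\le Y).
\]
\end{lemma}

\begin{proof}
Take
\[
K(t)=\frac1\pi\int_0^\infty\frac a{a^2+t^2}\cdot\frac{1+\cos Yt}{1+\cosh aY}\,da.
\]
The bound for $K$ is clear, and
\[
k(u)=\int_0^\infty\frac{e^{-a|u|}+\frac12e^{-a|u-Y|}+\frac12e^{-a|u+Y|}}{1+\cosh aY}\,da.
\]
The integrand equals $2/(1+e^{aY})$ when $u=0$, and $e^{-au}$ when $u\ge Y$. For $0<u\le Y$ it is less than $e^{-au}$ by
\[
\frac{\sinh a(Y-u)}{1+\cosh aY}\le e^{-au}-e^{-a(2Y-u)}.
\]
Integrating over $a$ gives all the claims.
\end{proof}

\begin{lemma}\label{lem:logL}
Suppose that $|\alpha_j(p)|\le p^\theta$ for all $j$ and $p$, and that
\[
-\Re\frac{L'}L(s)\le B+\Re\frac m{s-1}+cd\log(3+|t|)\qquad(1<\sigma\le3).
\]
Then in the same region
\[
\log\big|(\sigma-1)^mL(s)\big|\le\frac{2\theta B\log2}\ell+O_{c,\theta}\Big(\frac\LL{\ell^2}+d\log(3+|t|)\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:kernel} with $Y=\ell/\theta$. By absolute convergence,
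\[
\log L(s)=-\int K(v)\frac{L'}L(s+iv)\,dv+\sum_{2\le n<e^Y}\frac{\Lambda_L(n)}{n^s}\Big(\frac1{\log n}-k(\log n)\Big).
\]
By Chebyshev's estimate, splitting the range at $e^{Y/2}$, the sum is
\[
\ll d\sum_{2\le n<e^Y}\frac{\Lambda(n)}{n^{1-\theta}}\,\frac{Y-\log n}{Y\log n}\ll_\theta\frac{de^{\theta Y}}{Y^2}\ll\frac\LL{\ell^2}.
\]
In the integral we take real parts and use the hypothesis, which is permissible as $K\ge0$. The constant $B$ contributes $Bk(0)=2\theta B\log2/\ell$, and the logarithm contributes $O_c(d\log(3+|t|))$. The polar term contributes
\[
m\Re\int_0^\infty k(u)e^{-(s-1)u}\,du\le m\Big(2\log2+\int_1^\infty e^{-(\sigma-1)u}\,\frac{du}u\Big),
\]
which is at most $m\log\frac1{\sigma-1}+O(d)$.
\end{proof}

\subsection{Proof of the theorem}
Let $\eta=1/\ell$. Apply \eqref{eq:crude} and Lemma \ref{lem:logL} to $L^*$, with $\theta=1$. Since $d\log\ell\ll\LL/\ell$, we obtain
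\[
\log|L^*(1+\eta+it)|\le O\big(\LL/\ell+d\log(3+|t|)\big).
\]
Thus Lemma \ref{lem:logder} applies with $M\ll\LL/\ell$. It shows that $L$ satisfies the hypothesis of Lemma \ref{lem:logL} with
\[
B=\LL/4+O(\LL/\ell).
\]
Taking $t=0$ in that lemma proves the theorem for $1<\sigma\le3$. The case $\sigma=1$ follows by continuity. \qed

\section{Rankin--Selberg and a refined upper bound}\label{sec:aut}

All representations in this section are cuspidal automorphic over $\mathbb Q$, with unitary central character trivial on the positive reals. The facts that we need are collected in \cite[\S2]{ST}. In particular, for $\pi$ on $GL(n)$ and $\pi'$ on $GL(n')$, the function $L(s,\pi\times\pi')$ is an $L$-function in our sense, and its local parameters are at most $p^\theta$ in modulus, with $\theta=1-\frac1{n^2+1}-\frac1{n'^2+1}$. Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:RS}
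Fix $n,n'\ge2$ and let $\theta$ be as above. The value or residue of $L(s,\pi\times\pi')$ at $s=1$ has modulus at most
\[
\exp\left(\Big(\frac{\theta\log2}2+o(1)\Big)\frac{\log\CC}{\log\log\CC}\right),
\]
where $\CC$ is the conductor of $L(s,\pi\times\pi')$.
\end{corollary}

\begin{theorem}\label{thm:aut}
Let $\pi$ be a representation of $GL(d)$ with $d\ge2$. There is a constant $C=C(d)$ such that, for $1\le\sigma\le3$,
\[
|L(\sigma,\pi)|\le\exp\left(C\sqrt{\frac{\log\CC}{\log\log\CC}}\right).
\]
\end{theorem}

\begin{proof}
Implied constants may depend on $d$. By \cite[\S2]{ST} we have $|\alpha_j(p)|\le p^{1/2}$ and
\[
|\Lambda_\pi(n)|^2\le\Lambda(n)\Lambda_{\pi\times\tilde\pi}(n),\qquad
\sum_n\frac{\Lambda_{\pi\times\tilde\pi}(n)}{n^{1+1/\LL}}\ll\LL.
\]
By \eqref{eq:crude} with $m=0$, moving from $1+1/\LL$ to a point of $[1,1+1/\LL]$ increases $\log|L|$ by at most $O(1)$. So we may assume that $\sigma\ge1+1/\LL$.

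Let $y=\LL^{1/2}$. In the Dirichlet series for $\log L(\sigma,\pi)$, the terms with $n\le y$ contribute $O(y^{1/2})$. By Cauchy--Schwarz, the remaining terms contribute at most
\[
\Big(\sum_n\frac{\Lambda_{\pi\times\tilde\pi}(n)}{n^{1+1/\LL}}\Big)^{1/2}\Big(\sum_{n>y}\frac{\Lambda(n)}{n\log^2n}\Big)^{1/2}\ll\sqrt{\frac\LL{\log y}}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

To prove Theorem \ref{thm:sharp}, we prescribe the Euler factors at the small primes so that $L(1)$ is large. We then solve for the factors at the large primes so that the functional equation holds.

This is plausible by a count of equations and unknowns. The functional equation imposes about $x^{2/d}$ conditions on the coefficients up to $x$, while the primes supply about $x/\log x$ unknowns. In degree two the same count points to rigidity; see Booker, Lee and Zubrilina \cite{BLZ}. A related dichotomy governs Fourier uniqueness \cite{KNS}. We use no results from these papers.

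Let $\M$ be the Banach algebra of finite real Borel measures on $(0,\infty)$, with multiplicative convolution and the total variation norm $\|\cdot\|$. We identify $\lambda\in\M$ with its transform
\[
\lambda(s)=\int x^{1-s}\,d\lambda(x)\qquad(\Re s=1).
\]
A real Dirichlet series $\sum b_nn^{-s}$ thus has mass $b_n/n$ at $n$, and norm $\sum|b_n|/n$. If $E$ is invertible in $\M$ and $P=\sum b_nn^{-s}$ is a real Dirichlet polynomial, we put
\[
W(E,P)=\|1/E\|\sum_n|b_n|.
\]
Note that $W(E_1E_2,P_1P_2)\le W(E_1,P_1)W(E_2,P_2)$.

\begin{proposition}\label{prop:complete}
Let $d\ge6$ and $\frac2{d-1}<\theta\le1$. There is $\epsilon_0=\epsilon_0(d,\theta)>0$ with the following property. Let $z\ge1/\epsilon_0$, and let
\[
E(s)=\prod_{p\le z}\prod_{j=1}^d\big(1-\alpha_j(p)p^{-s}\big)^{-1}
\]
have real coefficients, with $|\alpha_j(p)|\le p^\theta$ and $|\alpha_j(p)|<p$. Suppose that $Q>0$ and a real Dirichlet polynomial $P$ satisfy
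\begin{equation}\label{eq:hyp}
\|P/E-1\|\le\epsilon_0,\qquad z\,W(E,P)\le\epsilon_0Q^{1/2}.
\end{equation}
Then there are real numbers $a_p$ such that
\[
L(s)=E(s)\prod_{p>z}\big(1-a_pp^{-s}+p^{-ds}\big)^{-1}
\]
is an entire $L$-function of degree $d$, with this value of $Q$, and with $L^*=L$, $\omega=1$ and all $\beta_j=\frac12$. All its local parameters satisfy $|\alpha_j(p)|\le p^\theta$, and $L(1)\ge E(1)/2$.
\end{proposition}

The proof occupies the next three subsections. Since $\frac2{d-1}\le\frac25<\frac5{12}$, we may fix $\tau$ with
\[
\frac2{d-1}<\tau<\min\Big(\theta,\frac5{12}\Big).
\]
Unless otherwise indicated, implied constants in the proof depend only on $d$ and $\tau$.

\subsection{Solutions of the functional equation}
The required functional equation is $L(s)=\Delta(s)L(1-s)$, where
\[
\Delta(s)=Q^{\frac12-s}\left(\frac{\Gamma(1-\frac s2)}{\Gamma(\frac{1+s}2)}\right)^d.
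\]
The function $\Delta$ is holomorphic for $\sigma<2$, and $\Delta(s)\Delta(1-s)=1$. By Stirling's formula, $\Delta(1+it)=Q^{-1/2-it}G(t)$, where $G$ does not depend on $Q$ and
\begin{equation}\label{eq:G}
|G(t)|+|G'(t)|\ll(1+|t|)^{-d/2}\log(2+|t|).
\end{equation}

Let $\V$ be the space of those $f\in\M$ which extend to a continuous function of polynomial growth on $0\le\sigma\le1$, holomorphic in the interior, with $f(s)=\Delta(s)f(1-s)$. For $f\in\V$ we have $|f(1+it)|\le\|f\|$, and hence $f(it)\ll_Q|1+it|^d\|f\|$. By Phragm\'en--Lindel\"of, $f(s)\ll_Q|1+s|^d\|f\|$ throughout the strip. It follows that \emph{$\V$ is closed in $\M$}.

For $\kappa\in\M$ with bounded support, define
\[
J\kappa(s)=\Delta(s)\int x^s\,d\kappa(x)=\Delta(s)\kappa(1-s).
\]

\begin{lemma}\label{lem:J}
We have $J\kappa\in\M$. Moreover:
\begin{enumerate}
\item[(a)] If $\kappa$ is supported in $(0,x]$, then $\|J\kappa\|\ll xQ^{-1/2}\|\kappa\|$.
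\item[(b)] If $x\ge1$, and $\kappa$ is supported in $[x,x+x^{1-\tau}]$ and annihilates all polynomials of degree less than $d$, then $\|J\kappa\|\ll Q^{-1/2}\|\kappa\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $h\in C^1(\mathbb R)$, that $h,h'\in L^2$ and that $h(-t)=\overline{h(t)}$. By Plancherel and Cauchy--Schwarz, $h(t)=\mu(1+it)$ for some $\mu\in\M$ with $\|\mu\|\ll\|h\|_2+\|h'\|_2$. Multiplying $h$ by $b^{it}$ with $b>0$ does not change $\|\mu\|$.

Hence \eqref{eq:G} gives $\Delta\in\M$ and $\|\Delta\|\ll Q^{-1/2}$. In case (a), the function $\kappa(1-s)=\int u\cdot(1/u)^{1-s}\,d\kappa(u)$ is the transform of a measure of norm at most $x\|\kappa\|$. This proves the first assertion and (a).

For (b), put $T=x^\tau$ and write
\[
J\kappa(1+it)=xQ^{-1/2}(x/Q)^{it}G(t)w(t),\qquad w(t)=\int(u/x)^{1+it}\,d\kappa(u).
\]
On $1\le\xi\le1+1/T$, the functions $\xi^{1+it}$ and $\xi^{1+it}\log\xi$ are $O(1)$, and their $d$th derivatives in $\xi$ are $O((1+|t|)^d)$. We may subtract their Taylor polynomials of degree $d-1$ before integrating against $\kappa$. This gives
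\[
|w(t)|+|w'(t)|\ll\|\kappa\|\min\Big(1,\frac{1+|t|}T\Big)^d.
\]
Together with \eqref{eq:G}, this implies
\[
\|Gw\|_2+\|(Gw)'\|_2\ll\|\kappa\|\,T^{(1-d)/2}\log2T.
\]
Finally $xT^{(1-d)/2}\log2T\ll1$, because $\tau(d-1)>2$.
\end{proof}

If $P=\sum b_nn^{-s}$ is a real Dirichlet polynomial, then $P(1-s)$ is the transform of the measure with mass $b_n$ at $1/n$, whose norm is $\sum|b_n|$. For $\kappa$ with bounded support, the identity $\Delta(s)\Delta(1-s)=1$ therefore shows that
\begin{equation}\label{eq:inV}
P(s)\kappa(s)+P(1-s)J\kappa(s)\in\V.
\end{equation}

\subsection{Moving a measure onto the primes}
Partition $(z,\infty)$ into the blocks $I_j=(x_j,x_{j+1}]$, where $x_1=z$ and $x_{j+1}=x_j+x_j^{1-\tau}$. For $\lambda\in\M$, let $\lambda_0$ be its restriction to $(0,z]$ and let $\lambda_j$ be its restriction to $I_j$.

\begin{lemma}\label{lem:R}
If $z$ is sufficiently large, there is a linear operator $R$ on $\M$ with the following properties.
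\begin{enumerate}
\item[(a)] $R\lambda_0=0$, and $R\lambda_j$ is supported on the primes in $I_j$ for $j\ge1$.
\item[(b)] For $j\ge1$, the measure $\lambda_j-R\lambda_j$ annihilates all polynomials of degree less than $d$.
\item[(c)] $\|R\|\le A_0:=d(2d)^{d-1}$.
\item[(d)] The mass of $R\lambda$ at a prime $p$ is $O(\|\lambda\|p^{\tau-1}\log p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Huxley \cite{Hu} proved that $\pi(x+x^\vartheta)-\pi(x)\sim x^\vartheta/\log x$ for every fixed $\vartheta\in(7/12,1)$. Divide $I_j$ into $2d$ equal intervals and keep every second one. Since $1-\tau>7/12$, each of the $d$ intervals kept contains $\gg x_j^{1-\tau}/\log x_j$ primes.

Choose primes $p_1,\dots,p_d$, one from each of these intervals, and let $q_1,\dots,q_d$ be the Lagrange basis polynomials for these nodes. The nodes are at least $|I_j|/2d$ apart, so $|q_i|\le(2d)^{d-1}$ on $I_j$. The measure with mass $\int q_i\,d\lambda_j$ at $p_i$ agrees with $\lambda_j$ on polynomials of degree less than $d$. Let $R\lambda_j$ be the average of this measure over all choices of $p_1,\dots,p_d$, and put $R\lambda=\sum_{j\ge1}R\lambda_j$. All four properties follow.
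\end{proof}

\subsection{Proof of Proposition \ref{prop:complete}}
For $\lambda\in\M$ define
\[
\mathcal J\lambda=J\lambda_0+\sum_{j\ge1}J(\lambda_j-R\lambda_j),\qquad
S\lambda=P(s)(\lambda-R\lambda)+P(1-s)\,\mathcal J\lambda.
\]
By Lemmas \ref{lem:J} and \ref{lem:R}, the series converges in norm and $\|\mathcal J\|\ll zQ^{-1/2}$. By \eqref{eq:inV}, $S\lambda$ is a norm convergent sum of elements of $\V$. Thus $S\lambda\in\V$ for every $\lambda$. It remains to choose $\lambda$ so that $S\lambda$ is an Euler product.

Write
\begin{equation}\label{eq:U}
E^{-1}S\lambda=\lambda-R\lambda+U\lambda,
\end{equation}
where
\[
U\lambda=(P/E-1)(\lambda-R\lambda)+E^{-1}P(1-s)\,\mathcal J\lambda.
\]
The hypotheses \eqref{eq:hyp} give $\|U\|\ll\epsilon_0$. Put $\rho=1/(10A_0)$ and $r=\rho/A_0$. We take $\epsilon_0$ so small that $\|U\|\le r/4$ and $1/z\le\rho^2$.

For $\nu=\sum_{p>z}a_pp^{-s}$ with $\|\nu\|\le\rho$, define $\E(\nu)$ and $\N(\nu)$ by
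\[
\E(\nu)=\prod_{p>z}\big(1-a_pp^{-s}+p^{-ds}\big)^{-1}=1+\nu+\N(\nu).
\]
Let $v_p=a_pp^{-s}-p^{-ds}$, so that $\sum\|v_p\|\le\rho+\rho^2$. Then $\N(\nu)$ is $-\sum_{p>z}p^{-ds}$ plus the sum of all monomials of degree at least two in the $v_p$. Comparing with the series $\sum_{k\ge2}(\sum_p\|v_p\|)^k$ and its derivative, we find that for $\|\nu\|,\|\nu'\|\le\rho$,
\[
\|\N(\nu)\|\le3\rho^2,\qquad\|\N(\nu)-\N(\nu')\|\le3\rho\|\nu-\nu'\|.
\]

On the ball $\|\mu\|\le r$ in $\M$, consider the map
\[
\mu\longmapsto\N(-R\mu)-U(1+\mu).
\]
Its values have norm at most $3\rho^2+2\|U\|\le\frac45r$. Its Lipschitz constant is at most $3\rho A_0+\|U\|<\frac12$. It therefore has a fixed point $\mu$.

Put $\lambda=1+\mu$ and $\nu=-R\mu$. The identity element $1$ is the unit mass at $x=1$, so $R1=0$ and $\nu=-R\lambda$. Now \eqref{eq:U} gives
\[
E^{-1}S\lambda=1+\mu+\nu+U(1+\mu)=1+\nu+\N(\nu)=\E(\nu).
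\]
Hence $L:=E\,\E(\nu)=S\lambda$ lies in $\V$.

We check the remaining assertions. The Dirichlet series of $L$ converges absolutely for $\sigma\ge1$. Since $L\in\V$, Morera's theorem continues it to $\sigma>0$. The formula $L(s)=\Delta(s)L(1-s)$ then continues it to an entire function of polynomial growth in vertical strips.

By Lemma \ref{lem:R}(d) we have $a_p\ll p^\tau\log p$. For $p>z$ the local parameters are the roots of $\alpha^d-a_p\alpha^{d-1}+1$. Their moduli are at most $|a_p|+1$, which is at most $p^\theta$ if $\epsilon_0$ is small enough. As $\sum|a_p|/p<\infty$, the sum $\sum_{p,j}|\alpha_j(p)|p^{-\sigma}$ converges for $\sigma>1$. Lastly $E(1)>0$ and $L(1)/E(1)\ge1-\rho-3\rho^2\ge\frac12$. \qed

\subsection{Two approximation lemmas}
To apply the proposition we need short Dirichlet polynomials close to $E$. The first lemma is Rankin's trick.

\begin{lemma}\label{lem:rankin}
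Let $h=\sum h_nn^{-s}$ have real coefficients. Suppose that $v\ge1$ and $\sum|h_n|n^{-1+1/v}\le H$. Then there is a real Dirichlet polynomial $P$ with
\[
\|Pe^{-h}-1\|\le e^{-H},\qquad W(e^h,P)\le e^{5Hv}.
\]
\end{lemma}

\begin{proof}
Let $P$ consist of the terms of $e^h$ with $n\le Z=e^{3Hv}$. Then $\|e^h-P\|\le Z^{-1/v}e^H=e^{-2H}$, while $\|e^{-h}\|\le e^H$. The coefficients of $P$ have absolute sum at most $Z\|P\|\le Ze^H$.
\end{proof}

The second lemma is a case of the weighted approximation theory of Pritsker and Varga \cite{PV}. We include a proof.

\begin{lemma}\label{lem:PV}
Fix $0<r<\frac12$. There are real polynomials $\Phi_N$ of degree less than $N$ such that the Taylor coefficients $c_{N,k}$ of $\Phi_N(w)e^{-Nw}-1$ satisfy $\sum_k|c_{N,k}|r^k\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $r<r_0<r_1<\frac12$. Let $\phi_1,\dots,\phi_N$ divide $[0,2\pi]$ into intervals of equal mass for the probability density $(1-2r_1\cos\phi)/2\pi$. Put $\Omega_N(w)=\prod_j(w-r_1e^{i\phi_j})$. By Riemann sums and the power series of the logarithm,
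\[
\frac1N\log|\Omega_N(w)|\longrightarrow
\begin{cases}
\log r_1+\Re w,&|w|<r_1,\\
\log|w|+r_1^2\Re(1/w),&|w|>r_1,
\end{cases}
\]
locally uniformly. So $N^{-1}\log|\Omega_N(w)e^{-Nw}|$ tends to $\log r_1$ on $|w|=r_0$. On a circle $|w|=r_2>r_1$, its limit is at least $\log r_2-r_2+r_1^2/r_2$. Since $1/r_1>2$, this exceeds $\log r_1$ when $r_2$ is close to $r_1$. Fix such an $r_2$.

Let $\Phi_N$ interpolate $e^{Nw}$ at the zeros of $\Omega_N$. Hermite's formula reads
\[
1-\Phi_N(w)e^{-Nw}=\frac{\Omega_N(w)e^{-Nw}}{2\pi i}\oint_{|\zeta|=r_2}\frac{e^{N\zeta}}{\Omega_N(\zeta)(\zeta-w)}\,d\zeta.
\]
The right side tends to zero uniformly on $|w|=r_0$, and Cauchy's estimate gives the claim. Replacing the coefficients of $\Phi_N$ by their real parts does not increase any $|c_{N,k}|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We apply Proposition \ref{prop:complete} with $z=y$, where $y\to\infty$ with $Q$. Note that $\CC=(1+Q)(7/2)^d$, so $\log\CC\sim\log Q$.

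\smallskip
\emph{The constant $\theta/4$.} We may assume that $\theta<1$, since the case $\theta=1$ follows on taking $\theta$ close to $1$. Let
\[
E(s)=\prod_{p\le y}(1-p^{\theta-s})^{-1}=e^{g}e^{h},\qquad
g=\sum_{p\le y}p^{\theta-s},\quad h=\sum_{p\le y}\sum_{k\ge2}\frac{p^{k(\theta-s)}}k.
\]
By the prime number theorem, $X:=\|g\|\sim y^\theta/(\theta\log y)$.

Fix $0<r'<r<\frac12$. Put $N=\lceil X/r\rceil$ and $P_1=\Phi_N(g/N)$. Since $\|g/N\|\le r$, Lemma \ref{lem:PV} gives $\|P_1e^{-g}-1\|\to0$. In particular $\|P_1\|\le2e^X$ for large $y$. As $P_1$ is supported on $n\le y^N$,
\[
W(e^g,P_1)\le2e^{2X}y^N=\exp\Big((1+o(1))\frac{y^\theta}{r\theta}\Big).
\]

Next take $v=4/(1-\theta)$. For some fixed $\theta'\in(0,\theta)$ we have
\[
\sum|h_n|n^{-1+1/v}\ll_\theta\sum_{p\le y}p^{-3(1-\theta)/2}=o(y^{\theta'}).
\]
Lemma \ref{lem:rankin} with $H=y^{\theta'}$ provides $P_2$ with $\|P_2e^{-h}-1\|\to0$ and $W(e^h,P_2)\le\exp(o(y^\theta))$.

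Given $Q$, define $y$ by $\log Q=2y^\theta/(r'\theta)$. For large $Q$, the polynomial $P=P_1P_2$ satisfies \eqref{eq:hyp}. The resulting $L$-function has
\[
\log L(1)\ge X-\log2=\Big(\frac{r'\theta}2+o(1)\Big)\frac{\log Q}{\log\log Q}.
\]
Taking $r'$ close to $\frac12$ proves the first assertion.

\smallskip
\emph{The constant $\frac12\log2$.} Let $r=d^{-2/(d+1)}$ and $w_p=rp^{1-s}$, and take
\[
E(s)=\prod_{p\le y}\big(1-w_p+w_p^2-\dots+(-w_p)^d\big)^{-1}.
\]
The local parameters all have modulus $rp<p$. Summing the geometric series gives $E=P_1e^h$, where
\[
P_1=\prod_{p\le y}(1+w_p),\qquad h=\sum_{p\le y}\sum_{k\ge1}\frac{(-w_p)^{k(d+1)}}k.
\]
The factor $P_1$ is already a Dirichlet polynomial, and
\[
W(P_1,P_1)\le(1-r)^{-\pi(y)}\prod_{p\le y}(1+p)=e^{(1+o(1))y}.
\]

With $v=(d+1)\log y$ we have
\[
\sum|h_n|n^{-1+1/v}\le\pi(y)\sum_{k\ge1}\Big(\frac e{d^2}\Big)^k\le\frac{3\pi(y)}{d^2}.
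\]
For large $y$, Lemma \ref{lem:rankin} with $H=3\pi(y)/d^2$ provides $P_2$ with $\|P_2e^{-h}-1\|\to0$ and $W(e^h,P_2)\le e^{18y/d}$.

Define $y$ by $\log Q=2(1+20/d)y$. Then $P=P_1P_2$ satisfies \eqref{eq:hyp} for large $Q$, and the resulting $L$-function has
\begin{align*}
\log L(1)&\ge\pi(y)\Big(\log(1+r)-\frac3{d^2}\Big)-\log2\\
&=\Big(\frac{\log(1+r)-3/d^2}{2(1+20/d)}+o(1)\Big)\frac{\log Q}{\log\log Q}.
\end{align*}
Since $r=1-O(d^{-1}\log d)$, the constant here is $\frac12\log2-O(d^{-1}\log d)$. This proves Theorem \ref{thm:sharp}. Corollary \ref{cor:kappa} follows from Theorems \ref{thm:main} and \ref{thm:sharp}. \qed

\section{Some remarks on what remains}\label{sec:remarks}

The quantity $\LL/\ell$ in Theorem \ref{thm:main} keeps the right order when $d$ grows with the conductor. To see this, take the $k$th power of an example of degree $6$ from Theorem \ref{thm:sharp}, with $\theta=1$ and $Q$ large. It has degree $6k$ and satisfies $\log L(1)\ge(\frac14-2\epsilon)\LL/\ell$, uniformly in $k$.

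We have found the best constant valid in all degrees, but not the exact value of $\kappa_d$ for an individual $d$. For $d\ge6$ it lies between $0.25$ and $0.3465\ldots$. Our construction says nothing when $d\le5$. The restriction comes from Lemma \ref{lem:J}(b), which requires primes in all intervals of length $x^{1-\tau}$ for some $\tau>2/(d-1)$.

Finally, Theorem \ref{thm:sharp} does not rule out better bounds for Rankin--Selberg $L$-functions. It shows that an improvement in the order of magnitude of the exponent must use more than the Euler product, the functional equation and the known pointwise bounds for the local parameters.

\begin{thebibliography}{99}

\bibitem{BLZ} A. R. Booker, M. Lee and N. Zubrilina, \emph{Towards a twistless converse theorem}, arXiv:2611.07921.

\bibitem{Br} F. Brumley, \emph{Second order average estimates on local data of cusp forms}, Arch. Math. 87 (2006), 19--32.

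\bibitem{CCM} E. Carneiro, A. Chirre and M. B. Milinovich, \emph{Bandlimited approximations and estimates for the Riemann zeta-function}, Publ. Mat. 63 (2019), 601--661.

\bibitem{CM} E. Carneiro and M. B. Milinovich, \emph{On Littlewood's estimate for the modulus of the zeta function on the critical line}, arXiv:2403.17803.

\bibitem{CS} V. Chandee and K. Soundararajan, \emph{Bounding $|\zeta(\frac12+it)|$ on the Riemann hypothesis}, Bull. London Math. Soc. 43 (2011), 243--250.

\bibitem{Fo} K. Ford, \emph{Zero-free regions for the Riemann zeta function}, Number Theory for the Millennium II, A K Peters, 2002, 25--56.

\bibitem{HB} D. R. Heath-Brown, \emph{Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression}, Proc. London Math. Soc. 64 (1992), 265--338.

\bibitem{Hu} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. 15 (1972), 164--170.

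\bibitem{I} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990), 65--82.

\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem{Li} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010), 727--755; arXiv:0904.0850.

\bibitem{Mol} G. Molteni, \emph{Upper and lower bounds at $s=1$ for certain Dirichlet series with Euler product}, Duke Math. J. 111 (2002), 133--158.

\bibitem{PV} I. E. Pritsker and R. S. Varga, \emph{The Szeg\H o curve, zero distribution and weighted approximation}, Trans. Amer. Math. Soc. 349 (1997), 4085--4105.

\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan hypothesis}, with an appendix by F. Brumley, Duke Math. J. 168 (2019), 1231--1268.

\end{thebibliography}

\end{document}
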